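\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\psid}{\psi^{\dagger}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sP}{\mathsf{P}}

\begin{document}

\title{Critical Behavior of Percolation Process in a Velocity Field with Finite Correlation Time: Two--Loop Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Directed percolation advected by an incompressible Gaussian velocity field with finite correlation time (the Antonov--Kraichnan ensemble) is studied with the field-theoretic renormalization group. The expansion parameters are the exponents $\epsilon$ and $\eta$ of the velocity correlator and $\delta=(4-d)/2$. All renormalization group functions are calculated analytically to two loops, for an arbitrary ratio $u$ of the two time scales and with the coupling to $\bv^2$ included. The new terms change the one-loop picture. The coupling to $\bv^2$ is generated even if it is initially absent. The degenerate lines of fixed points are replaced by isolated infrared attractive points with finite $u$ and open regions of stability. There the dynamic exponent is exactly $2-\eta$, and the other exponents are found to second order. The frozen limit is singular, because the flow produces a quenched random mass that is relevant by the Harris criterion.
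\end{abstract}

\section{Introduction}

Directed percolation (DP) is the basic model of a continuous transition between an active and an absorbing state \cite{Janssen81,JT}. It describes epidemics and autocatalytic reactions near their threshold, and its exponents are known to three loops \cite{ThreeLoop}. The agents in such processes are often carried by a moving medium, which can change the universality class.

For a velocity field that is white in time, this problem was solved to one loop in \cite{AIK} and to two loops in \cite{Birn}. Dan\v{c}o, Hnati\v{c}, Lu\v{c}ivjansk\'y and Mi\v{z}i\v{s}in \cite{Danco} treated the finite-correlated ensemble of \cite{Antonov99} to one loop. They observed that the loss of Galilean invariance allows a vertex $\psid\psi\bv^2$. They found fixed points (FPs) in the frozen limit and, at finite correlation time, degenerate lines of FPs confined to the plane $\eta=\epsilon$. Antonov et al.\ \cite{Antonov16,Frozen} added compressibility and further graphs with the new vertex, again at one loop. To our knowledge, two-loop results at finite correlation time exist for the passive scalar \cite{AAH} but not for DP.

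A line of FPs has a zero eigenvalue, so the one-loop approximation cannot decide its stability. In this work we calculate the complete two-loop renormalization group (RG) functions and use them to settle this question. We find that the degeneracy is lifted and that the system selects a finite ratio of time scales, as also happens in model C of critical dynamics \cite{HHM}. We also show that the frozen regimes in which both percolation and advection are relevant are unstable. All results are expansions in $\epsilon$, $\delta$, $\eta$ at fixed ratios, in the usual sense of renormalized perturbation theory.

Section 2 defines the model and Section 3 the renormalization scheme. The diagrams are calculated in Section 4. The scaling regimes are derived in Section 5 and summarized in Section 6.

\section{Field-Theoretic Formulation of the Model}

Let $\psi$ be the density of agents and $\psid$ the response field. With space-time integrations implied, the action is \cite{Danco}
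\begin{align}
S={}&\psid[-\partial_t-\bv\cdot\nabla+D_0\nabla^2-D_0\tau_0]\psi
+\frac{D_0\lambda_0}{2}[(\psid)^2\psi-\psid\psi^2]\nonumber\\
&+\frac{h_0}{2D_0}\psid\psi\,\bv^2-\frac12\bv D_v^{-1}\bv .
\label{action}
\end{align}
Here $D_0$ is the diffusion constant and $\tau_0$ is the distance from the threshold. In the time-momentum representation the velocity correlator is
\begin{equation}
\langle v_iv_j\rangle=A_0\,(\sP_k)_{ij}\,k^{2-d-2\epsilon}\exp(-u_0D_0k^{2-\eta}|t|),
\end{equation}
where $\sP_k$ is the transverse projector and $d=4-2\delta$. Our $u$ and $h$ are the $u_1$ and $u_2$ of \cite{Danco}. The limits $u\to0$ and $u\to\infty$ give the frozen and the rapid-change ensembles. Pure advection corresponds to $h_0=0$.

The action is invariant under $\psi(t)\leftrightarrow-\psid(-t)$, $\bv(t)\to-\bv(-t)$. The two cubic percolation vertices therefore renormalize in the same way.

\section{Canonical Dimensions and UV Divergences}

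The total canonical dimensions of $\psi$, $\psid$ and $\bv$ are $d/2$, $d/2$ and $1$, and the model is logarithmic at $\epsilon=\delta=\eta=0$. For $0<u<\infty$ the ultraviolet (UV) divergences are removed by six constants \cite{Danco}:
\begin{align}
S_R={}&\psid[-Z_1\partial_t-Z_2\bv\cdot\nabla+Z_3D\nabla^2-Z_4D\tau]\psi\nonumber\\
&+Z_5\frac{D\lambda\mu^\delta}{2}[(\psid)^2\psi-\psid\psi^2]
+Z_6\frac{h}{2D}\psid\psi\,\bv^2-\frac12\bv D_v^{-1}\bv .
\end{align}
The last term is not renormalized. Up to a shift of the threshold,
\begin{gather*}
D_0=D\frac{Z_3}{Z_1},\qquad \tau_0=\tau\frac{Z_4}{Z_3},\qquad u_0D_0=uD\mu^\eta,\\
A_0=A\mu^{2\epsilon}\frac{Z_2^2}{Z_1^2},\qquad
\lambda_0^2=\lambda^2\mu^{2\delta}\frac{Z_5^2}{Z_1Z_3^2},\qquad
h_0=h\frac{Z_3Z_6}{Z_2^2}.
\end{gather*}
Let $\bar S_d$ be the area of the unit sphere divided by $(2\pi)^d$. We use the charges
\begin{equation}
g=\frac{\bar S_d\lambda^2}{2},\qquad
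x=\frac{d-1}{d}\,\frac{\bar S_dA}{D^2(1+u)},\qquad y=xh,
\end{equation}
and write $\alpha=1/(1+u)$. With $\gamma_i=\mu\partial_\mu\ln Z_i$ at fixed bare parameters, the $\beta$ functions are
\begin{equation}
\begin{aligned}
\beta_u&=-u\theta,\qquad \theta\equiv\eta+\gamma_1-\gamma_3,\\
\beta_g&=-g\,[2\delta+2\gamma_5-\gamma_1-2\gamma_3],\\
\beta_x&=-x\,[2\epsilon+2\gamma_2-2\gamma_3-(1-\alpha)\theta],\\
\beta_y&=-y\,[2\epsilon+\gamma_6-\gamma_3-(1-\alpha)\theta].
\end{aligned}
\label{beta}
\end{equation}

We use the standard $R$ operation \cite{Vasiliev} in the following form. After differentiation with respect to the external parameters and averaging over angles, a one-loop graph becomes $\int a(e(k))\,dk/k$. Here $e(k)$ are the bare charges made dimensionless at the scale $k$, for example $u_0k^{-\eta}$. The loop momentum is that of the velocity line or, in a percolation loop, the relative momentum of the two particles. We subtract the part $k>\mu$ of this integral and keep the exact $d$ dependence of $a$.

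In a two-loop graph, a subdivergence is a region in which the momentum $k_h$ of a subgraph is much larger than the remaining momentum $k_s$. Apart from pure powers, which shift the threshold, the integrand there tends to a product of one-loop integrands. The integral of this product over $k_h>k_s$ is the second iterate of the one-loop RG equations. The remainder has the form $\int J(e(k))\,dk/k$, and we again subtract its part $k>\mu$. The anomalous dimension is then $a+J$.

The function $J$ is a convergent integral over $k_h/k_s$ and the angles, and it is regular at $\epsilon=\delta=\eta=0$. To our accuracy it may be evaluated at that point (for the choice $\eta=0$ compare \cite{AAH}). In practice we work in $d=4$, impose $k_h<\Lambda k_s$, and discard the terms proportional to $\Lambda^2$ and $\ln\Lambda$.

For pure DP the coefficients $a$ do not depend on $d$, so to this order the scheme gives the RG functions of minimal subtraction. With $l=\ln(4/3)$ these are \cite{Janssen81,JT}
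\begin{equation}
\begin{aligned}
\gamma_1^0&=-\frac g4+\frac{6-9l}{32}g^2,&\qquad
\gamma_3^0&=-\frac g8+\frac{31-70l}{256}g^2,\\
\gamma_4^0&=-\frac g2+\frac{5}{16}g^2,&
\gamma_5^0&=-g+\frac78g^2 .
\end{aligned}
\label{DP}
\end{equation}
Graphs without internal velocity lines are Galilean invariant, so $\gamma_2^0=\gamma_1^0$ and $\gamma_6^0=\gamma_4^0$. Equation (\ref{DP}) is the only diagrammatic input that we take from the literature.

\section{Two-Loop Diagrams and RG Functions}

Set $D=1$ and add a constant background velocity $-i\bU$. A particle with momentum $\bk$ then decays at the rate $k^2+\bk\cdot\bU+\tau+hU^2/2$, and the vertex linear in $\bv$ is $-i(\bk+h\bU)$. Let $\Sigma$ be the self-energy at momentum $\bp$ and frequency $\omega=is$. The rule of Section 3, applied to $-\Sigma$, gives five anomalous dimensions at once:
\begin{equation}
\cG=\gamma_1s+\gamma_2\,\bp\cdot\bU+\gamma_3p^2+\gamma_4\tau+\tfrac12\gamma_6hU^2 .
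\label{Gdef}
\end{equation}
We use time-ordered diagrams and the abbreviations
\begin{align*}
\ba_1&=\bp+h\bU,&\sigma_1&=s+p^2+\bp\cdot\bU+\tau+hU^2/2,\\
\ba_2&=\bp/2+h\bU,&\sigma_2&=s+p^2/2+\bp\cdot\bU+2\tau+hU^2 .
\end{align*}
A state with one particle and one velocity line $\bq$ has the denominator $F_q=(1+u)q^2+\bq\cdot(2\bp+\bU)+\sigma_1$. With $\int_k=\int d^4k/(2\pi)^4$, the one-loop graphs are
\begin{equation}
-\Sigma=\frac{\lambda^2}{2}\int_k\frac1{2k^2+\sigma_2}+A\int_q\frac{\ba_1\sP_q\ba_1}{q^2F_q},
\qquad
\cG^{(1)}=-\frac g4\sigma_2+xa_1^2 .
\label{one}
\end{equation}
In particular, $\gamma_2$ contains a term $2y$. This renormalization of the advection vertex is absent in \cite{Danco} and is taken into account in \cite{Antonov16}.

\paragraph{One percolation loop and one velocity line.}
Every irreducible graph of this type has a state with two particles and the velocity line. Its denominator is
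\[
C=2k^2+(u+\tfrac12)q^2+\bq\cdot(\bp+\bU)+\sigma_2 .
\]
The line is emitted either before the branching or by one of the two offspring, and the same three choices exist for its absorption. With $B_\pm=2(\bk\pm\bq/2)^2+\sigma_2$, the sum of all graphs is therefore a square:
\begin{equation}
\Sigma_{gx}=\frac{\lambda^2A}{2}\int_k\int_q\frac1{q^2C}
\left[\sP_q\left(\frac{\ba_1}{F_q}+\frac{\ba_2+\bk}{B_-}+\frac{\ba_2-\bk}{B_+}\right)\right]^2 .
\label{square}
\end{equation}
The terms linear in $\bk_\perp=\sP_q\bk$ vanish by reflection.

Put $\bk=q\br/2$ and
\[
\rho=r^2,\quad m=1+2u,\quad f=m+1,\quad b_\pm=(\br\pm\hat\bq)^2,\quad c=\rho+m .
\]
At zero external parameters, $(B_\pm,C,F_q)=(b_\pm,c,f)\,q^2/2$. Write $[X]=\int\rho\,d\rho\,\langle X\rangle$, where $\langle\cdot\rangle$ is the angular average. The cutoffs become $\rho<4\Lambda^2$ and $b_\pm>4/\Lambda^2$. Expanding (\ref{square}) in the external parameters gives
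\begin{align}
\cG_{gx}=-\frac{gxf}{8}\bigg\{&\Big[\frac1c\Big]\frac{a_1^2}{f^2}
+\Big[\frac1{b_-c}\Big]\frac{4\,\ba_1\cdot\ba_2}{f}
+2\Big[\frac1{b_-^2c}+\frac1{b_+b_-c}\Big]a_2^2\nonumber\\
&+\frac23\dot T\sigma_2+\frac13T_3(\bp+\bU)^2\bigg\}.
\label{Ggx0}
\end{align}
Here $T_n=[r_\perp^2(b_-^{-1}-b_+^{-1})^2c^{-n}]$, and $\dot T$ is the derivative of $T_1$ under a common shift of $b_\pm$ and $c$:
\begin{equation}
\dot T=-T_2-4\Big[\frac{r_\perp^2}{b_-^3c}\Big]
+\Big[\frac{r_\perp^2(b_+^{-1}+b_-^{-1})^2}{(1+\rho)c}\Big].
\label{Tdot}
\end{equation}

All angular averages follow from $b_++b_-=2(1+\rho)$ and the four-dimensional formulas
\[
\Big\langle\frac1{b_\pm}\Big\rangle=\frac1n,\qquad
\Big\langle\frac{r_\perp^2}{b_\pm}\Big\rangle=\frac{\rho}{4n}\Big(3-\frac\rho{n^2}\Big),\qquad
\Big\langle\frac{r_\perp^2}{b_\pm^2}\Big\rangle=\frac{3\rho}{4n^2},
\]
where $n=\max(1,\rho)$. The two integrals that are singular at $b_-=0$ are treated with the inversion $\br-\hat\bq\to f(\br-\hat\bq)/b_-$. It maps $b_-\to f^2/b_-$ and $c\to fc/b_-$, leaves $r_\perp^2/b_-$ unchanged, and has Jacobian $f^4/b_-^4$. Its effect is to remove one power of $1/b_-$, supply a factor $1/f$, and turn the cutoff into $\rho<f^2\Lambda^2/4$.

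Define
\[
L=\ln\frac fm,\qquad M=\ln\frac f4,\qquad K=\frac{mL+M}{m-1},\qquad
K'\equiv\partial_mK=\frac{L-K}{m-1}.
\]
The remaining integrals over $\rho$ have rational integrands, and their finite parts are
\begin{equation}
\begin{gathered}
\Big[\frac1c\Big]=m(M-L),\qquad
\Big[\frac1{b_-c}\Big]=1-mL-M,\qquad
\Big[\frac1{b_+b_-c}\Big]=K,\\
\Big[\frac1{b_-^2c}\Big]=\frac{1-mL+M}{f},\qquad
\Big[\frac{r_\perp^2}{b_-^3c}\Big]=\frac3{4f}\Big(\frac12-m+m^2L+M\Big),\\
\Big[\frac{r_\perp^2(b_+^{-1}+b_-^{-1})^2}{(1+\rho)c}\Big]=1-(m+2)L+3K-2K'.
\end{gathered}
\label{ints}
\end{equation}
The integrals $T_n$ are convergent:
\begin{equation}
T_n=\int_0^\infty\frac{2\min(1,\rho^3)\,d\rho}{(1+\rho)(\rho+m)^n},\qquad
T_1=1-2f+2K+2mfL .
\label{Tn}
\end{equation}
Differentiation gives $T_2=-\partial_mT_1=4-2K'-2(2m+1)L$ and $T_3=\partial_m^2T_1/2$. Substituting into (\ref{Ggx0}) we obtain
\begin{equation}
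\cG_{gx}=-\frac{gx}8\Big\{c_1a_1^2+c_2\,\ba_1\cdot\ba_2+c_3a_2^2+Q\sigma_2+W(\bp+\bU)^2\Big\},
\label{Ggx}
\end{equation}
with
\begin{gather*}
c_1=\frac mf(M-L),\qquad c_2=4(1-mL-M),\\
c_3=2(1+2M+2K),\qquad Q=4mL+4K-3,
\end{gather*}
and $W=fT_3/3$. Explicitly,
\begin{equation}
W(u)=\frac{1+u}{6u^3}\ln\frac{(1+u)^2}{1+2u}+\frac43(1+u)\ln\frac{2+2u}{1+2u}-\frac23-\frac1{6u}.
\label{W}
\end{equation}

The function $W$ measures the violation of Galilean invariance. It is positive by (\ref{Tn}), and it is strictly decreasing. Indeed, in the part $\rho<1$ of the integral we have $\partial_m\{f/(\rho+m)^3\}=(\rho-2m-3)/(\rho+m)^4<0$. The part $\rho>1$ equals
\[
\frac{2}{3f}\int_1^\infty\frac{dt}{t^3\{2+f(t-1)\}},
\]
which also decreases with $f$. The limiting values are $W(0)=(8\ln2-5)/6$ and $W(\infty)=0$.

\paragraph{Two velocity lines.}
The state with two lines $\bq$ and $\bk$ has the denominator
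\[
G=u(k^2+q^2)+(\bk+\bq)^2+(\bk+\bq)\cdot(2\bp+\bU)+\sigma_1 .
\]
It is reached with the amplitude
\[
\mathcal M_{ij}=h\delta_{ij}-\frac{(\ba_1)_i(\ba_1+\bq)_j}{F_q}-\frac{(\ba_1+\bk)_i(\ba_1)_j}{F_k},
\]
so that
\begin{equation}
\Sigma_{vv}=\frac{A^2}2\int_k\int_q\frac{\mathrm{tr}(\sP_q\mathcal M\sP_k\mathcal M^T)}{k^2q^2G}.
\end{equation}
There is one further graph, in which the $\bv^2$ vertex absorbs one line and emits the other. It is a product of two one-loop integrals and has $J=0$. Tadpoles only shift the threshold.

Put $k=qe^\chi$, $z=\hat\bk\cdot\hat\bq$, $w=1+u$ and $\cD=w\cosh\chi+z$. We use $\mathrm{tr}\,\sP_q\sP_k=2+z^2$ and $(\sP_q\bk)\cdot(\sP_k\bq)=-kqz(1-z^2)$. The expansion in the external parameters is
\begin{align}
\cG_{vv}=-\frac89w^2x^2\int d\chi\,\bigg\langle
&\frac{(1-z^2)(3\cosh\chi-z)}{4w^2\cD}\,a_1^2\nonumber\\
&-\frac{h\cosh\chi}{w}\Big(\frac{z(1-z^2)}{4\cD^2}\,\ba_1\cdot(2\bp+\bU)+\frac{2+z^2}{2\cD}\,a_1^2\Big)\nonumber\\
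&+h^2(2+z^2)\Big(\frac{\cosh\chi+z}{16\cD^3}(2\bp+\bU)^2-\frac{\sigma_1}{4\cD^2}\Big)\bigg\rangle .
\label{Gvv0}
\end{align}
The substitution $w\cosh\chi/\cD=1-z/\cD$ isolates the logarithms, which are discarded. The rest is expanded in $z$ with the help of
\[
\int\frac{d\chi}{\cosh^{2n+2}\chi}=\frac{2\,(2n)!!}{(2n+1)!!},\qquad
\langle z^{2n}\rangle=\frac{2\,(2n-1)!!}{(2n+2)!!}.
\]
This gives
\begin{equation}
\begin{gathered}
\int d\chi\Big\langle\frac{z(1-z^2)}{\cD}\Big\rangle=-\frac32H_1,\qquad
\int d\chi\Big\langle\frac{z(2+z^2)}{\cD}\Big\rangle=-3H_2-\frac92H_1,\\
\int d\chi\Big\langle\frac{2+z^2}{\cD^2}\Big\rangle=3\alpha^2E_1 .
\end{gathered}
\label{vvints}
\end{equation}
Differentiating with respect to $w$ we also find
\begin{gather*}
\int d\chi\Big\langle\frac{z(1-z^2)\cosh\chi}{\cD^2}\Big\rangle=-3\alpha H_2,\\
\int d\chi\Big\langle\frac{(2+z^2)(\cosh\chi+z)}{\cD^3}\Big\rangle=3\alpha^2(E_1-E_2).
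\end{gather*}
The functions that appear here, all of them elementary, are
\begin{align*}
H_1&=\sum_{n\ge1}\frac{\alpha^{2n}}{n(n+1)(n+2)},&
H_2&=\sum_{n\ge1}\frac{\alpha^{2n}}{(n+1)(n+2)},\\
E_1&=\sum_{n\ge0}\frac{(2n+3)\alpha^{2n}}{(n+1)(n+2)},&
E_2&=(1-\alpha)\sum_{n\ge0}\frac{(2n+3)\alpha^{2n}}{n+2}.
\end{align*}
The result is
\begin{align}
\cG_{vv}={}&-\frac{x^2}3(1+3\alpha)H_1a_1^2
+xy\Big\{\Big(2H_1+\frac43H_2\Big)a_1^2-\frac23H_2\,\ba_1\cdot(2\bp+\bU)\Big\}\nonumber\\
&+\frac23y^2\Big\{E_1\sigma_1-(E_1-E_2)(\bp+\bU/2)^2\Big\}.
\label{Gvv}
\end{align}
The first term belongs to the passive scalar problem treated in \cite{AAH}.

\paragraph{The percolation vertex.}
We calculate $Z_5$ at $\bU=0$ and at zero external momenta and frequencies. By transversality, a graph then vanishes if the outermost vertex on one of its legs is an advection vertex. No graphs of order $x^2$ or $xy$ survive.

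In the surviving graphs of order $gx$, both ends of the velocity line lie on the percolation triangle. The middle leg of the triangle carries no momentum or frequency, so it acts as an insertion of $\tau$ into the loop. These graphs are thus related to those for $Z_4$ exactly as at one loop, and they contribute twice as much to $\gamma_5$ as to $\gamma_4$.

In order $y^2$, a pair of velocity lines joins two legs. Joining the incoming leg to either outgoing leg gives $2/G^2$. Joining the two outgoing legs gives $1/\{(\bk+\bq)^2G\}$ after summation over both time orders. With $\cD_0=\cosh\chi+z$, the contribution to $\gamma_5$ is
\begin{equation}
\frac29w^2y^2\int d\chi\Big\langle(2+z^2)\Big(\frac2{\cD^2}+\frac1{\cD\cD_0}\Big)\Big\rangle
=\frac23y^2(2E_1+E_3),
\end{equation}
where we used $1/(\cD\cD_0)=u^{-1}\int_1^wdw'/\cD(w')^2$ and defined
\[
E_3=\frac1{\alpha(1-\alpha)}\int_\alpha^1E_1(\alpha')\,d\alpha' .
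\]
The functions $H_1$, $H_2$ and $E_2$ are bounded, whereas
\begin{equation}
\begin{aligned}
&E_1\simeq E_3\simeq2\ln(1/u)&&(u\to0),\\
&E_1\to\tfrac32,\quad E_3\simeq\tfrac13(1+8\ln2)\,u&&(u\to\infty).
\end{aligned}
\label{asym}
\end{equation}

\paragraph{Anomalous dimensions.}
Let
\[
Y=1-\frac{g}{8}c_1-\frac x3(1+3\alpha)H_1+y\Big(2H_1+\frac43H_2\Big).
\]
Reading off the coefficients in (\ref{Gdef}), we obtain the complete two-loop result:
\begin{equation}
\begin{aligned}
\gamma_1={}&\gamma_1^0-\tfrac18gxQ+\tfrac23y^2E_1,\\
\gamma_2={}&\gamma_1^0+2yY-\tfrac18g\{x(Q+2W)+y(\tfrac32c_2+c_3)\}\\
&-\tfrac23y(x+2y)H_2+\tfrac23y^2E_2,\\
\gamma_3={}&\gamma_3^0+xY-\tfrac18gx(\tfrac12c_2+\tfrac14c_3+\tfrac12Q+W)-\tfrac43xyH_2+\tfrac23y^2E_2,\\
\gamma_4={}&\gamma_4^0-\tfrac14gxQ+\tfrac23y^2E_1,\\
\gamma_5={}&\gamma_5^0-\tfrac12gxQ+\tfrac23y^2(2E_1+E_3),\\
\gamma_6={}&\gamma_4+2yY-\tfrac14g\{y(c_2+c_3)+x^2W/y\}-\tfrac13xy(4H_2+E_1-E_2).
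\end{aligned}
\label{gammas}
\end{equation}
Only $y\gamma_6$ enters (\ref{beta}), so all $\beta$ functions are polynomials in $g$, $x$ and $y$.

Two checks are available. First, the discarded coefficients of $\ln\Lambda$ in $\cG_{gx}$ are
\[
\frac{gx}4\Big(\frac mfa_1^2-4\,\ba_1\cdot\ba_2\Big)\quad(k\gg q),\qquad
\frac{gx}2(\sigma_2-a_2^2)\quad(b_\pm\to0).
\]
For the graphs with two velocity lines, including the factorized one, the coefficient is $(4xy-\alpha x^2)a_1^2$. These are exactly the variations of (\ref{one}) under the one-loop renormalization, as the RG requires.

Second, for $y=0$ and $u\to\infty$ the mixed terms of $\gamma_1$, $\gamma_3$, $\gamma_5$ become $Jgx$ with $J=-\frac18,-\frac18,-\frac12$. The coefficients of the two logarithms above become $j_1=0,-\frac14,0$ and $j_2=\frac12,\frac18,2$. If the factor $(d-1)/d$ in $x$ is expanded about $d=4$, as in minimal subtraction, the overall simple pole of $Z_i$ has the coefficient
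\[
-\tfrac34\{J+(j_2-j_1)/12\}=\tfrac1{16},\ \tfrac9{128},\ \tfrac14 .
\]
These are the values in Eqs.~(34), (35) and (40) of \cite{Birn}.

\section{Fixed Points and Scaling Regimes}

A FP is infrared (IR) attractive if all eigenvalues of $\Omega=\partial\beta/\partial(x,g,y,u)$ have positive real parts. The first consequence of (\ref{gammas}) is
\begin{equation}
\beta_y\big|_{y=0}=\tfrac14gx^2W(u)>0 .
\label{source}
\end{equation}
The subspace $h=0$, which is invariant at one loop, is therefore not invariant. A model with pure advection is driven to $y<0$ in the IR direction and cannot return. Physically, mixing favors survival because it separates the offspring, and a drift relative to the eddies weakens this effect.

We look for FPs with finite $u$ at which both the percolation nonlinearity and the velocity field are relevant. At one loop the conditions are
\begin{gather*}
\eta=x+g/8,\qquad 2\delta=2x+3g/2,\\
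x(2\epsilon+4y-2x-g/4)=0,\qquad y(2\epsilon+2y-x-3g/8)=0 .
\end{gather*}
They do not involve $u$. Their solutions are the three lines of Table~\ref{tab}, each of which exists only on a plane $\eta=\eta_0$. Line A is FP 6a of \cite{Danco}. Line B takes the place of FP 6b once the term $2y$ in $\gamma_2$ is included. Line C corresponds to $h=-\infty$.

\begin{table}[ht]
\begin{center}
\caption{One-loop lines of FPs and the ranges in which they attract in the directions $x$, $g$, $y$.}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
Line & A & B & C\\
\hline\hline
$\eta_0$ & $\epsilon$ & $\delta-\frac52\epsilon$ & $\frac16\delta$\\
$x^*$ & $\frac15(6\epsilon-\delta)$ & $\delta-3\epsilon$ & $0$\\
$g^*$ & $\frac85(\delta-\epsilon)$ & $4\epsilon$ & $\frac43\delta$\\
$y^*$ & $0$ & $\frac14(2\delta-7\epsilon)$ & $\frac14\delta-\epsilon$\\
\hline\hline
Range & $\frac72\epsilon<\delta<6\epsilon$ & $3\epsilon<\delta<\frac72\epsilon$ & $0<\delta<3\epsilon$\\
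\hline
\end{tabular}
\end{center}
\end{table}

To derive the ranges, note that the $(x,g,y)$ block of $\Omega$ on line B is
\[
\begin{pmatrix}
(1+\alpha)x&(1+\alpha)x/8&-4x\\
2g&3g/2&0\\
\alpha y&(2+\alpha)y/8&-2y
\end{pmatrix}.
\]
Its three invariants are
\begin{gather*}
e_1=(1+\alpha)x+\tfrac32g-2y,\qquad
e_2=\tfrac54(1+\alpha)xg-2(1-\alpha)xy-3gy,\\
e_3=-\tfrac12(9-5\alpha)xgy .
\end{gather*}
For $x,g>0$ stability requires $y<0$. This is also sufficient, because then $e_1,e_2,e_3>0$ and $e_1e_2>6xg|y|>e_3$.

On line A the last row is replaced by $(0,0,g/8-x)$. The $(x,g)$ block has positive trace and determinant, and the third eigenvalue is $(2\delta-7\epsilon)/5$. On line C the eigenvalues are $2\epsilon-2\delta/3$, $2\delta$ and $2\epsilon-\delta/2$.

The fourth eigenvalue vanishes at one loop. To find it, let $\eta-\eta_0=O(\epsilon^2)$. Since the block above is nonsingular, the equations $\beta_x=\beta_g=\beta_y=0$ determine $x$, $g$, $y$ as functions of $u$, order by order. On this curve we shall find
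\begin{equation}
\theta(u)=\nu_0(u)\,\{\eta-\eta_0+\Theta(u)\}+O(\epsilon^3),\qquad \nu_0>0,
\label{slow}
\end{equation}
where $\Theta$ is of second order. The FPs are the zeros of $\theta$. The fourth eigenvalue is, to leading order, the Schur complement of the block, namely $-u\,\nu_0\,\Theta'(u)$. Thus a zero with $\Theta'<0$ is an isolated IR attractive FP. Being nondegenerate, it is only shifted by higher orders.

\paragraph{Line A.}
Here $\beta_y=y(g/8-x)+gx^2W/4$ to leading order, so that
\begin{equation}
y^*=-\frac{2gx^2W}{g-8x}=O(\epsilon^2).
\label{ystar}
\end{equation}
The equation $\beta_x=0$ is equivalent to $(1+\alpha)\theta=2(\eta-\epsilon+\gamma_1-\gamma_2)$. By (\ref{gammas}), $\gamma_2-\gamma_1=2y-gxW/4$ to second order. Hence $\nu_0=2/(1+\alpha)$ and
\begin{equation}
\Theta_A(u)=\frac{gxW}{4}\,\frac{g+8x}{g-8x}
=\frac{2\epsilon(\delta-\epsilon)(6\epsilon-\delta)}{5(2\delta-7\epsilon)}\,W(u).
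\label{ThetaA}
\end{equation}
In the range of Table~\ref{tab} the prefactor is positive, and $W$ decreases strictly from $W(0)$ to zero. The line is therefore replaced by exactly one FP, given by $\Theta_A(u^*)=\epsilon-\eta$. To leading order it exists and is IR attractive in the open region
\begin{equation}
\frac72\epsilon<\delta<6\epsilon,\qquad
0<\epsilon-\eta<\frac{8\ln2-5}{15}\,\frac{\epsilon(\delta-\epsilon)(6\epsilon-\delta)}{2\delta-7\epsilon}.
\label{regionA}
\end{equation}
Across this region $u^*$ runs from $\infty$ to $0$. On the plane $\eta=\epsilon$ itself no point of the one-loop line survives, and $u$ drifts toward the rapid-change limit.

\paragraph{Lines B and C.}
On line B all three square brackets in (\ref{beta}) vanish. A linear combination of these equations with the definition of $\theta$ gives
\[
\tfrac14(9-5\alpha)\theta=\eta-\delta+\tfrac52\epsilon+\tfrac32\gamma_1-\gamma_5+\tfrac52(\gamma_6-\gamma_2),
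\]
in which the one-loop terms cancel. Using $x-2y=g/8$ we find
\begin{align}
\Theta_B={}&\frac9{32}(l-1)g^2-\frac58gy(2-mL+M+2K)-\frac58gx\Big(\frac xy-1\Big)W\nonumber\\
&-\frac5{48}gy(2H_2+E_1-E_2)-\frac13y^2(E_1+2E_3).
\label{ThetaB}
\end{align}
On line C the equation $\beta_g=0$ gives $\theta=\eta-\delta/6+(13\gamma_1-10\gamma_3-2\gamma_5)/12$, whence
\begin{equation}
\Theta_C=-\frac{67+118l}{864}\,\delta^2+\frac{y^2}{18}(9E_1-10E_2-2E_3).
\label{ThetaC}
\end{equation}
In both formulas the charges take the values of Table~\ref{tab}.

By (\ref{asym}), both functions tend to $-\infty$ as $u\to\infty$. As $u\to0$,
\[
\Theta_B\simeq2|y|\Big(\frac{5\epsilon}{12}-|y|\Big)\ln\frac1u,\qquad
\Theta_C\simeq\frac79y^2\ln\frac1u .
\]
Both tend to $+\infty$, since $|y|<\epsilon/4$ on line B. They are analytic in $u$. Hence for every value of $(\eta-\eta_0)/\epsilon^2$ outside a discrete set, (\ref{slow}) has a zero with $\Theta'<0$. Lines B and C thus also give isolated IR attractive FPs with open regions of stability.

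\paragraph{Critical exponents.}
At all of these FPs $\theta=0$, so $\Delta_\omega=2-\eta$ to all orders. The mean number of agents grown from a seed, the survival probability and the mean square radius behave as \cite{JT,Antonov16}
\[
N(t)\sim t^{-\gamma_1^*/(2-\eta)},\qquad
P(t)\sim t^{-(d+\gamma_1^*)/(4-2\eta)},\qquad
R^2(t)\sim t^{2/(2-\eta)} .
\]
The correlation length exponent is given by $1/\nu=2-\eta+\gamma_4^*-\gamma_1^*$.

In $\gamma_1$, $\gamma_4$ and $\gamma_5$ the mixed terms are absorbed by the single substitution $\hat g=g(1+xQ/2)$. With $\kappa=\delta-\eta$ and $\gamma_3=\gamma_1+\eta$, the equation $\beta_g=0$ reads $2\kappa=3\gamma_1-2\gamma_5$. Its solution is
\[
\hat g=\frac85\kappa+\frac8{125}(38+27l)\kappa^2+\frac8{15}y^2(E_1+2E_3).
\]
Up to terms of third order we obtain
\begin{align}
\gamma_1^*&=-\frac25\kappa-\frac{16}{125}(1+9l)\kappa^2+\frac4{15}y^2(2E_1-E_3),\label{exp1}\\
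\frac1\nu&=2-\eta-\frac25\kappa-\frac{36}{125}(1-l)\kappa^2-\frac2{15}y^2(E_1+2E_3),\label{exp2}
\end{align}
where $y$ is taken from Table~\ref{tab} and $E_1$, $E_3$ are evaluated at $u^*$. For FP A the last terms are absent.

At $y=0$ this derivation uses only the value of $\gamma_3-\gamma_1$, which allows two further checks. Replacing $\eta$ by the pure DP value $\delta/6+(67+118l)\delta^2/864$ reproduces the two-loop DP exponents \cite{JT}. Replacing $\eta$ by $\xi=2\epsilon-\eta$ reproduces the rapid-change value of $\gamma_1^*$ that follows from Eqs.~(36), (48) and (49) of \cite{Birn}.

\paragraph{The frozen and rapid-change limits.}
By (\ref{asym}), the RG functions have no limit at $u=0$ when $y\ne0$. The divergence comes from the region $|\bk+\bq|\ll k$, where two velocity lines merge into the vertex $\int d^dx\,(\int dt\,\psid\psi)^2$. This is the vertex of a quenched random mass \cite{Janssen97}. It is logarithmic at $d=4$ and is not contained in (\ref{action}). The frozen model is therefore not closed under renormalization, contrary to what was assumed in \cite{Danco,Frozen}.

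The new vertex grows in the IR direction with the Harris exponent $2/\nu-d$ \cite{Harris}. At any one-loop FP with $g^*>0$ we have $2\delta=2x^*+3g^*/2$, and so
\begin{equation}
\frac2\nu-d=2\delta-2x^*-\frac34g^*=\frac34g^*>0 .
\end{equation}
The frozen FPs with both percolation and advection relevant, denoted 4a and 4b in \cite{Danco}, are thus unstable against this vertex.

For FP 4b the vertex is generated at order $y^2$. For FP 4a, where $h^*=O(\epsilon)$, the percolation loop contributes to it in the same order as $h^*$. At zero external parameters, the tadpole of the $\bv^2$ vertex and (\ref{square}) add up to
\[
\Sigma=fx\int\Big(h+\frac{g}{24}T_1\Big)q\,dq .
\]
The local threshold thus couples to the energy of each velocity mode with the strength $h+gT_1/24$. At $u=0$ we have $T_1=6\ln2-3$, and (\ref{ystar}) gives
\[
h^*+\frac{g^*}{24}T_1=g^*\Big(\frac{2\ln2-1}{8}-\frac{8\ln2-5}{24}\,\frac{6\epsilon-\delta}{2\delta-7\epsilon}\Big).
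\]
This vanishes for only one value of $\delta/\epsilon$. For every other value the flow itself produces the random mass.

At large $u$, (\ref{asym}) shows that the $\bv^2$ vertex enters $\gamma_5$ through $uy^2$. The nontrivial rapid-change FP has $x+g/8=\xi$ and $g=8(\delta-\xi)/5$ \cite{AIK}. Near it, (\ref{beta}) shows that $uy^2$ grows with the exponent $2\epsilon-g/2$. By (\ref{source}), $y$ is nonzero whenever the correlation time is finite. This FP can therefore attract the finite-correlated model only under the additional condition $\delta+\eta>9\epsilon/2$.

\section{Conclusion}

We have renormalized the model of directed percolation in the incompressible Antonov--Kraichnan ensemble to two loops. The anomalous dimensions (\ref{gammas}) hold for arbitrary correlation time and arbitrary coupling to $\bv^2$. This coupling is generated with a negative sign, and the three one-loop lines of FPs are replaced by isolated attractive points. The regime that descends from the pure advection line is stable in the region (\ref{regionA}). In all three regimes $\Delta_\omega=2-\eta$, and the remaining exponents are given by (\ref{exp1}) and (\ref{exp2}).

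The new regimes have been established in layers of second-order width around the planes of Table~\ref{tab}. Where the flow continues toward $u=0$, we have shown that the frozen FPs with both interactions relevant are unstable, but we have not determined what replaces them. That would require a resummation of the powers of $\ln u$. We also make no claim about the Kolmogorov values $\epsilon=\eta=4/3$, which lie outside the range of the expansion.

\end{document}
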